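\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ren}{\mathcal R}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Kop}{\mathcal K}
\DeclareMathOperator{\tr}{tr}

\title{The Feigenbaum constant at infinite criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each periodic unimodal combinatorics and each even critical order $\ell$, renormalization has a hyperbolic fixed point whose unstable eigenvalue $\delta_\ell$ is the corresponding Feigenbaum constant. Computations from the 1980s indicate that for period doubling, $\delta_\ell$ has a finite limit as $\ell\to\infty$. We prove this for every periodic combinatorics. The limit is the only unstable eigenvalue of the flat fixed point of Eckmann, Wittwer, Levin, and \'Swi\k{a}tek. We also show that hyperbolicity is not uniform in the critical order: any neighborhood of the unit circle eventually contains at least a constant times $\ell/\log\ell$ stable eigenvalues. The proof separates an almost parabolic orbit from the Fredholm determinant of linearized renormalization.
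\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ell\geq2$ be an even integer. We will work with the following class of maps.

\begin{definition}
A \emph{unimodal map of criticality $\ell$} is a self-map of $[-1,1]$ of the form $g(x)=E(x^\ell)$, where $E$ is real analytic on $[0,1]$, $E'<0$, and $E(0)=1$.
\end{definition}

Let $p\geq 2$, and put $\lambda=g^p(0)$ and $J=[-|\lambda|,|\lambda|]$. If $\lambda\neq0$, the intervals $J,g(J),\ldots,g^{p-1}(J)$ are pairwise disjoint, and $g^p(J)\subset J$, then the \emph{renormalization} of $g$ is
\[
\Ren g(x)=\lambda^{-1}g^p(\lambda x).
\]
The order of these intervals on the line is the \emph{combinatorics} of the renormalization. We fix one combinatorics $\vartheta$ for the whole paper. Its period $p$ need not be minimal, so our setting includes all periodic points of the usual renormalization operator.

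The scaling constants of $\Ren$ depend on $\ell$, and we are interested in their behaviour as $\ell\to\infty$. We first recall what is known for finite $\ell$ and in the limit.

\subsection{Finite criticality}

The universality discovered by Feigenbaum \cite{F78} and by Coullet and Tresser \cite{CT} is explained by the following theorem of Sullivan, McMullen, and Lyubich \cite{Su,McM,Ly}. See \cite{dFdMP} and \cite[\S1]{GY} for its formulation in every even degree.

\begin{theorem}[Hyperbolicity]\label{thm:SML}
For every even $\ell$, the operator $\Ren$ has a fixed point $g_\ell(x)=E_\ell(x^\ell)$ with the following properties.
\begin{enumerate}
\item If $g$ has criticality $\ell$ and is infinitely renormalizable with combinatorics $\vartheta$ at every step, then the maps $E$ representing $\Ren^ng$ converge to $E_\ell$ uniformly on a complex neighborhood of $[0,1]$.
\item On analytic variations of $E_\ell$, the derivative $D\Ren_{g_\ell}$ has one simple eigenvalue $\delta_\ell>1$, and all of its other eigenvalues lie in the open unit disk.
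\end{enumerate}
\end{theorem}

The number $\delta_\ell$ is the \emph{Feigenbaum constant}. It is the rate at which bifurcation parameters accumulate in a transversal family. For period doubling, $\delta_2=4.669\ldots$

\subsection{Infinite criticality}

In the coordinate $s=x^\ell$, the map $g_\ell$ becomes $H_\ell(s)=E_\ell(s)^\ell$. With $\lambda_\ell=g_\ell^p(0)$ and $\tau_\ell=\lambda_\ell^{-\ell}$, the fixed point equation reads
\begin{equation}\label{eq:fixed}
H_\ell(s)=\tau_\ell H_\ell^p(s/\tau_\ell),\qquad H_\ell(0)=1.
\end{equation}
We denote by $s_\ell$ the zero of $H_\ell$ in $[0,1]$.

Eckmann and Wittwer \cite{EW} studied the limit of \eqref{eq:fixed} for period doubling with computer assistance. Levin and \'Swi\k{a}tek later constructed the limit for every combinatorics. It has a flat critical point. We will use the following part of their result.

\begin{theorem}[The flat fixed point \cite{LS}]\label{thm:LS}
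As $\ell\to\infty$ through even integers, $\tau_\ell$ converges to a number $\tau_\infty\in(1,\infty)$, and $H_\ell$ converges uniformly on $[0,1]$ to a solution $H_\infty$ of \eqref{eq:fixed} with a unique zero $s_\infty\in(0,1)$. On $[0,1]\setminus\{s_\infty\}$, the map $H_\infty$ is analytic with non-vanishing derivative, and the convergence is uniform on a complex neighborhood of each compact subset.
\end{theorem}

This settles the behaviour of the spatial scaling factor. Less has been proved about $\delta_\ell$. For period doubling, numerical work \cite{EW,WCK} predicts a finite limit close to $29.58$. Eckmann and Epstein \cite{EE} proved in this case that
\begin{equation}\label{eq:EE}
\tau_\ell-|\lambda_\ell|^{-1}\leq\delta_\ell\leq\tau_\ell .
\end{equation}
To our knowledge, the convergence of $\delta_\ell$ has not been proved for any combinatorics.

\subsection{The main result}

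For $\ell\leq\infty$, the \emph{presentation functions} of $H_\ell$ \cite{F88} are
\[
\sigma_j(s)=H_\ell^j(s/\tau_\ell),\qquad 0\leq j\leq p-1 .
\]
They are analytic diffeomorphisms of $[0,1]$ onto subintervals. As we recall in \S\ref{ss:linear}, the linearization of \eqref{eq:fixed} is
\[
\Lop_\ell V=\sum_{j=0}^{p-1}\frac{V\circ\sigma_j}{\sigma_j'} .
\]
For a word $w=w_1\ldots w_n$, write $\sigma_w=\sigma_{w_1}\circ\cdots\circ\sigma_{w_n}$. This map has a unique fixed point, whose multiplier we denote by $\mu_w$. We call $w$ \emph{regular} if it contains a letter other than $p-1$, and we set
\begin{equation}\label{eq:D}
D_\ell(z)=\exp\Big(-\sum_{n\geq1}\frac{t_n^*}{n}z^n\Big),\qquad
t_n^*=\sum_{\substack{|w|=n\\ w\text{ regular}}}\frac1{\mu_w(1-\mu_w)} .
\end{equation}

\begin{thmx}[The limiting Feigenbaum constant]\label{main:A}
For every combinatorics $\vartheta$ of period $p\geq2$, the following hold.
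\begin{enumerate}
\item As $\ell\to\infty$ through even integers, $\delta_\ell$ converges to a number $\delta_\infty$ with $p\leq\delta_\infty<\infty$.
\item The series $D_\infty$ defines a holomorphic function on the unit disk. Its only zero there is $1/\delta_\infty$, and this zero is simple.
\item On the space of continuous functions on $[0,1]$ that are analytic away from $s_\infty$, the only eigenvalue of $\Lop_\infty$ outside the closed unit disk is $\delta_\infty$. Its eigenspace is one-dimensional.
\end{enumerate}
\end{thmx}

Thus the unstable part of Theorem \ref{thm:SML} passes to the limit. The spectral gap on the stable side does not.

\begin{thmx}[Loss of uniform hyperbolicity]\label{main:B}
For every $\vartheta$ and every $\rho\in(0,1)$, there is $c>0$ such that for all sufficiently large even $\ell$, the operator $D\Ren_{g_\ell}$ has at least $c\,\ell/\log\ell$ eigenvalues in the annulus $\{\rho<|\mu|<1\}$, counted with multiplicity.
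\end{thmx}

In particular, no rate of exponential convergence of renormalization is valid in all degrees.

\subsection{Passing to an induced system}

The last presentation function $G=\sigma_{p-1}$ fixes $s_\ell$ with multiplier $\lambda_\ell$, and $|\lambda_\ell|=\tau_\ell^{-1/\ell}\to1$. Hence the contraction that makes $\Lop_\ell$ compact disappears in the limit. We isolate this degeneration by the factorization
\[
\det(1-z\Lop_\ell)=D_\ell(z)\prod_{k\geq-1}(1-\lambda_\ell^kz).
\]
Here $D_\ell$ is the determinant of an induced system that contracts uniformly in $\ell$. The first factor converges on the unit disk, which leads to Theorem \ref{main:A}. The second factor degenerates, which leads to Theorem \ref{main:B}.

The description of the Feigenbaum spectrum by transfer operators and periodic orbits goes back to \cite{CCR,JMS}. Inducing away a neutral fixed point is a standard device for intermittent maps \cite{PS,Rugh}. To combine the two, we need estimates that are uniform in the criticality. We must also keep the zero $1/\delta_\ell$ away from the unit circle. For this we prove that $\delta_\ell\geq p$, using two recent positivity theorems of Smania \cite{Sm}. For period doubling, \eqref{eq:EE} can be used instead to obtain convergence.

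\subsection{Outline}

Section \ref{sec:transfer} gives a quantitative trace class estimate for transfer operators. Section \ref{sec:pres} describes the geometry of the presentation functions. Section \ref{sec:induced} proves that the induced determinants converge, and Section \ref{sec:lower} proves the lower bound on $\delta_\ell$. The two theorems are deduced in Section \ref{sec:proof}. In Section \ref{sec:remarks} we state what remains open.

\section{Transfer operators}\label{sec:transfer}

The next lemma is a version of Ruelle's theory \cite{Ru}. We include a proof because we need polynomial dependence on the constant $B$. We write $A^2(\Omega)$ for the Bergman space of $\Omega$ and $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{lem:transfer}
Let $X\subset[0,1]$ be compact, let $B\geq2$, and let $N$ be the complex $B^{-1}$-neighborhood of $X$. Let $\{\varphi_a\}$ be a countable family of holomorphic maps on $N$ with $\varphi_a(X)\subset X$ and $|\varphi_a''|\leq B$. Suppose that every composition $\varphi_u$ of $n$ of these maps satisfies
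\[
|\varphi_u'|\leq B(1-B^{-1})^n\quad\text{on }X.
\]
Then there is an open set $\Omega$ with $X\subset\Omega\subset N$ and the following properties. Let $m_a$ be any holomorphic functions on $N$ with $W=\sum_a\sup|m_a|<\infty$, and put $\Kop V=\sum_a m_a\cdot V\circ\varphi_a$.
\begin{enumerate}
\item Each $\varphi_a(\Omega)$ lies in $\Omega$, at distance at least $B^{-5}/2$ from $\partial\Omega$. Every $n$-fold composition sends $\Omega$ into the $(1-\frac1{2B})^n$-neighborhood of $X$.
\item $\Kop$ is of trace class on $A^2(\Omega)$, and $\|\Kop\|_1\leq C_0WB^{15}$ for an absolute constant $C_0$.
\item Writing $\Kop^nV=\sum_{|u|=n}m_u\cdot V\circ\varphi_u$, we have
\[
\tr\Kop^n=\sum_{|u|=n}\ \sum_{x\in X,\ \varphi_u(x)=x}\frac{m_u(x)}{1-\varphi_u'(x)} .
\]
\item A holomorphic germ along $X$ that is a generalized eigenfunction of $\Kop$ with non-zero eigenvalue extends to an element of $A^2(\Omega)$.
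\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=1-B^{-1}$. For $x\in X$, define
\[
A(x)=\sup_u\theta^{-|u|}|\varphi_u'(x)|\in[1,B],\qquad r(x)=\frac{B^{-3}}{A(x)},
\]
where the empty word is allowed. The chain rule gives $|\varphi_a'(x)|\,r(x)\leq\theta\, r(\varphi_a(x))$. Let $\Omega$ be the union of the disks $\{|z-x|<r(x)\}$ over $x\in X$. If $|z-x|=t\,r(x)$ with $t<1$, then
\[
|\varphi_a(z)-\varphi_a(x)|\leq t\theta\, r(\varphi_a(x))+\tfrac12tB^{-5}\leq t\Big(1-\frac1{2B}\Big)r(\varphi_a(x)),
\]
because $r\geq B^{-4}$. This proves (1).

Put $\varepsilon=B^{-5}/2$ and tile the plane by squares of side $\varepsilon/2$. At most $C\varepsilon^{-2}$ of these squares $Q$ meet $\varphi_a(\Omega)$. In each of them choose a point $z_Q\in Q\cap\varphi_a(\Omega)$. The disk of radius $\varepsilon$ about $z_Q$ lies in $\Omega$, so the Taylor coefficients of $V$ at $z_Q$ satisfy
\[
|c_{Q,k}(V)|\leq\sqrt{k+1}\,\varepsilon^{-k-1}\|V\|.
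\]
We can write
\[
m_a\cdot V\circ\varphi_a=\sum_Q\sum_{k\geq0}c_{Q,k}(V)\,\mathbf 1_{\{\varphi_a\in Q\}}\,m_a\,(\varphi_a-z_Q)^k .
\]
Since $\operatorname{diam}Q<3\varepsilon/4$, this is a sum of rank one operators $A^2(\Omega)\to L^2(\Omega)$ whose norms add up to at most $C\varepsilon^{-3}\sup|m_a|$. Composing with the orthogonal projection onto $A^2(\Omega)$ and summing over $a$ gives (2).

The set $\Omega$ has finitely many components. A component that $\varphi_u$ does not send into itself contributes nothing to the trace of $V\mapsto m_u\cdot V\circ\varphi_u$. Any other component is sent compactly into itself. It therefore contains one fixed point $x$, and it contributes $m_u(x)/(1-\varphi_u'(x))$; see \cite{Ru,BJ}. By (1), all fixed points lie in $X$. This proves (3).

Finally, let $V$ be as in (4). It lies in a finite-dimensional space of germs on which $\Kop$ is invertible. So for every $n$ we can write $V=\Kop^nV_n$, with $V_n$ bounded and holomorphic on a neighborhood of $X$ that does not depend on $n$. By (1), the right-hand side is bounded and holomorphic on $\Omega$ when $n$ is large.
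\end{proof}

\section{Presentation functions}\label{sec:pres}

From now on, $\ell$ is a sufficiently large even integer or $\infty$. Constants do not depend on $\ell$ unless we say so, and we often omit the subscript $\ell$. We write $I_w=\sigma_w[0,1]$ and
\[
G=\sigma_{p-1},\qquad K=I_0\cup\cdots\cup I_{p-2}.
\]
The fixed point equation gives
\begin{equation}\label{eq:rel}
H\circ\sigma_j=\sigma_{j+1}\quad(j\leq p-2),\qquad H\circ G=\sigma_0\circ H .
\end{equation}
For finite $\ell$, it also gives $E\circ G=\lambda E$. Hence $G(s_\ell)=s_\ell$ and $G'(s_\ell)=\lambda$.

\subsection{The linearized operator}\label{ss:linear}

Let $\ell<\infty$, and write a variation of $E$ as $E'V$. The corresponding variation of $H$ is $H'V$. Renormalization sends $E$ to $\lambda^{-1}E\circ H^{p-1}(\lambda^\ell s)$. If $\lambda$ is held fixed, the chain rule shows that the variation of this expression is $E'\cdot\Lop V$. Varying $\lambda$ adds a multiple of $E'V_*$, where
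\[
V_*(s)=s-\frac{H(s)}{H'(s)}=s-\frac{E(s)}{\ell E'(s)} .
\]
The multiple is determined by the normalization $E(0)=1$.

The sum defining $\Lop V_*$ telescopes, and $\Lop V_*=V_*$. Also $V_*(0)\neq0$. Thus $D\Ren$, which acts on $\{V(0)=0\}$, is conjugate to the operator induced by $\Lop$ on the quotient by $\C V_*$. The eigenvalues of $\Lop$ are therefore those of $D\Ren$, together with a simple eigenvalue $1$.

\subsection{Uniform geometry}

\begin{lemma}\label{lem:interval}
The intervals $I_j$ are non-degenerate and have disjoint interiors, and $K$ stays a definite distance away from $s_\infty$. As $\ell\to\infty$, each $\sigma_j$ converges on a complex neighborhood of $[0,1]$ to an analytic diffeomorphism.

Moreover, there is an open interval $I\supset[0,1]$, independent of $\ell$, that every $\sigma_j$ maps diffeomorphically into itself. It can be chosen so that $s_\ell\notin\sigma_j(I)$ for $j\leq p-2$, and so that $E$ is a diffeomorphism on $I$ when $\ell<\infty$.
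\end{lemma}

\begin{proof}
For finite $\ell$, the intervals $I_j$ are disjoint. Indeed, a common point of $I_i$ and $I_j$ would give a common point of $g^{i+1}(J)$ and $g^{j+1}(J)$.

In the limit, the $\sigma_j$ are monotone and their images have disjoint interiors. They are strictly monotone because $H_\infty$ is not constant on any interval. Since $G$ fixes $s_\infty\in(0,1)$, this point is interior to $I_{p-1}$. So it lies outside $K$ and is not an endpoint of any $I_j$. The first two assertions now follow from Theorem \ref{thm:LS}.

For $\ell=\infty$, the endpoints of the $I_j$ are the points $H^k(0)$ with $0\leq k<2p$. None of them is $s_\infty$, so $H^k(0)\neq0$ for $1\leq k<2p$. Next, $H(1)\neq1$ because $H^p(0)=1/\tau$. Hence $H$ takes the value $1$ only at $0$. It follows that all these endpoints lie in $(0,1)$, except for $\sigma_0(0)=0$ and $\sigma_1(0)=1$.

Since $\sigma_0$ is a contraction, we can take $I=(-\eta,1+C\eta)$ with $C>|\sigma_1'(0)|$ and $\eta$ small. The required properties persist for large $\ell$. Near the endpoints, $E$ is extended by the formula $E=\pm H^{1/\ell}$.
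\end{proof}

For an open interval $U$, put $\C_U=\C\setminus(\R\setminus U)$. A diffeomorphism $U\to U'$ is \emph{Epstein} if its inverse extends to a univalent map $\C_{U'}\to\C_U$. This property is preserved by restriction and composition, and $x\mapsto x^\ell$ has it on any interval not containing $0$. By Theorem \ref{thm:SML}(1), applied to a polynomial, $E_\ell$ is a limit of such compositions. Hence $E_\ell$ is Epstein, and by analytic continuation of its inverse it is Epstein on $I$.

\begin{lemma}[Distortion]\label{lem:koebe}\leavevmode
\begin{enumerate}
\item Every compact interval $Y\subset[0,1]\setminus\{s_\infty\}$ has a complex neighborhood on which all the maps $\sigma_w$ are univalent, for all sufficiently large $\ell\leq\infty$.
\item There is $A>0$ such that for finite $\ell$ and every word $w$,
\[
|\sigma_w'|\leq\ell^A(1-\ell^{-A})^{|w|}\quad\text{on }[0,1].
\]
\end{enumerate}
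\end{lemma}

\begin{proof}
Suppose first that $\ell<\infty$. Identify a word $w$ of length $n$ with the integer $\sum w_ip^{i-1}$. If $w$ is regular, it begins with $m\geq0$ copies of $p-1$, followed by a letter $j\leq p-2$. Then $\sigma_w(I)\subset G^m(\sigma_j(I))$ avoids $s_\ell$, so $H$ is Epstein on $\sigma_w(I)$. By \eqref{eq:rel}, we have $H\circ\sigma_w=\sigma_{w+1}$. Continuing up to the last word of length $n$, we get
\[
E\circ H^{p^n-1-w}\circ\sigma_w=E\circ G^n=\lambda^nE\quad\text{on }I .
\]
Consequently, for every word $w$,
\begin{equation}\label{eq:Psi}
\sigma_w=\Psi_w\circ E,\qquad\text{where }\Psi_w\text{ is univalent on }\C_{E(I)}.
\end{equation}

On a thin symmetric neighborhood of $Y$ that does not depend on $\ell$, the map $H$ is univalent and takes values in the right half-plane. There $E=\pm H^{1/\ell}$ is univalent, with values in $\C_{E(I)}$. This proves (1) for finite $\ell$. The case $\ell=\infty$ follows by taking limits.

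Between either endpoint of $[0,1]$ and the corresponding endpoint of $I$, the function $\log H$ changes by a definite amount. So $E(I)$ contains the $c/\ell$-neighborhood of $E[0,1]\subset[-1,1]$. By Koebe's theorem, the distortions of $\Psi_w$ and $E^{-1}$ on $E[0,1]$ are bounded by a power of $\ell$. By \eqref{eq:Psi}, the distortion of $\sigma_w$ on $[0,1]$ is then at most $\ell^{A_0}$ for some $A_0$. Since $|I_j|\leq1-c$, we obtain
\[
|\sigma_w'|\leq\ell^{A_0}|I_w|,\qquad |I_{wj}|\leq(1-c\,\ell^{-A_0})|I_w| .
\]
This proves (2).
\end{proof}

\begin{lemma}[Cylinders shrink]\label{lem:shrink}
For every $\varepsilon>0$, there is $n_0$ such that $|I_w|<\varepsilon$ whenever $|w|\geq n_0$ and $\ell\leq\infty$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $\ell=\infty$, and consider an infinite word $w_1w_2\ldots$. If $w_{n+1}\leq p-2$, then $\sigma_{w_1\ldots w_n}$ has bounded distortion on $I_{w_{n+1}}$ by Lemma \ref{lem:koebe}(1). Hence
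\[
|I_{w_1\ldots w_{n+2}}|\leq(1-c)|I_{w_1\ldots w_{n+1}}| .
\]
If this happens for infinitely many $n$, the nested intervals shrink to a point. Otherwise, the word ends with infinitely many copies of $p-1$. Since $H\circ G^k=\tau^{-k}H$ tends to zero uniformly, $G^k[0,1]$ shrinks to $s_\infty$. So the intervals shrink to a point in this case too.

By compactness of the space of infinite words, all cylinders of some length $n_0$ are shorter than $\varepsilon$. This finite set of inequalities persists for large $\ell$. Longer cylinders are contained in these.
\end{proof}

For finite $\ell$, Lemmas \ref{lem:interval} and \ref{lem:koebe}(2) allow us to apply Lemma \ref{lem:transfer} to $\Lop_\ell$. We take $X=[0,1]$, with $B$ a power of $\ell$ and $W$ bounded. After increasing $A$, we get
\begin{equation}\label{eq:trace}
\|\Lop_\ell\|_1\leq\ell^A,\qquad
\tr\Lop_\ell^n=t_n^*+\frac1{\lambda^n(1-\lambda^n)} .
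\end{equation}
By Lemma \ref{lem:transfer}(4), the non-zero spectrum does not depend on the choice of $\Omega$. Since $1/(\lambda^n(1-\lambda^n))=\sum_{k\geq-1}\lambda^{nk}$, we obtain the identity of power series
\begin{equation}\label{eq:factor}
\det(1-z\Lop_\ell)=D_\ell(z)\prod_{k\geq-1}(1-\lambda^kz).
\end{equation}

\section{The induced determinant}\label{sec:induced}

For $0\leq j\leq p-2$ and $k\geq0$, the map $\varphi_{j,k}=\sigma_j\circ G^k$ sends $[0,1]$ into $K$. Define
\[
\Kop_\ell(z)V=\sum_{j=0}^{p-2}\sum_{k\geq0}z^{k+1}\,\frac{V\circ\varphi_{j,k}}{\varphi_{j,k}'} .
\]

\begin{proposition}\label{prop:det}
Let $r\in(0,1)$. For all sufficiently large $\ell\leq\infty$, the operators $\Kop_\ell(z)$ with $|z|<r$ form a holomorphic family of trace class operators on the Bergman space of a neighborhood of $K$, and
\[
D_\ell(z)=\det(1-\Kop_\ell(z)),\qquad|D_\ell(z)|\leq C(r).
\]
Moreover, $D_\ell\to D_\infty$ locally uniformly on the unit disk.
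\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:transfer} with $X=K$. By Lemma \ref{lem:koebe}(1) and Koebe's theorem,
\[
|\sigma_w'|+|\sigma_w''|\leq C|I_w|
\]
on a complex neighborhood of $K$ of definite size. By Lemma \ref{lem:shrink}, there is $n_0$ such that every composition of $n_0$ maps $\varphi_{j,k}$ has derivative at most $1/2$ in modulus on $K$. So the hypotheses on the maps hold with a constant $B$ independent of $\ell$.

We next estimate the weights. Since $|G'(s_\ell)|\to1$, we have $|G'|\geq\sqrt r$ on a fixed neighborhood of $s_\infty$ when $\ell$ is large. By Lemma \ref{lem:shrink}, this neighborhood contains $G^k[0,1]$ for all $k$ beyond a uniform bound. Hence
\begin{equation}\label{eq:weights}
|(G^k)'|\geq c(r)\,r^{k/2}\quad\text{on }[0,1].
\end{equation}
By Koebe's theorem, a bound of the same form holds for $|\varphi_{j,k}'|$ near $K$. Thus
\[
W\leq C(r)\sum_{k\geq0}r^{k/2}
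\]
for $|z|\leq r$. The series defining $\Kop_\ell(z)$ therefore converges in trace norm, with a uniform bound. The inequality $|\det(1-\Kop)|\leq\exp\|\Kop\|_1$ then bounds the determinant.

Primitive cyclic words in the letters $(j,k)$ correspond bijectively to primitive regular cyclic words in the original alphabet. Consider one of them, of original length $n$ and multiplier $\mu$. By Lemma \ref{lem:transfer}(3), its contribution to $\sum_m\tr\Kop_\ell(z)^m/m$ is
\[
\sum_{q\geq1}\frac{z^{nq}}{q\,\mu^q(1-\mu^q)} .
\]
This is also its contribution to $\sum_n t_n^*z^n/n$. Hence the determinant equals $D_\ell$.

For a fixed regular word $w$, the multiplier $\mu_w$ converges as $\ell\to\infty$, by Lemma \ref{lem:interval} and the uniqueness of the fixed point. The limit satisfies $0<|\mu_w|<1$, because the induced system is contracting. So each Taylor coefficient of $D_\ell$ converges to that of $D_\infty$. The uniform bounds turn this into locally uniform convergence.
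\end{proof}

\section{A lower bound for the unstable eigenvalue}\label{sec:lower}

In this section, $\ell$ is finite and fixed, and constants may depend on it. Our goal is the following.

\begin{proposition}\label{prop:lower}
We have $\delta_\ell\geq p$.
\end{proposition}

Choose $a\in(1,2^{1/(\ell-1)})$ such that $x^\ell-a$ is infinitely renormalizable with combinatorics $\vartheta$ at every step. This map is conjugate by a translation to
\[
T(z)=(z-a)^\ell .
\]
The map $T$ preserves $[0,M]$, where $M=a^\ell$, and $T(M)<M$. All of its periodic orbits are repelling, and preimages of $a$ are dense in $[0,M]$; see \cite{dMvS}. Put
\[
S_d(z)=\sum_{i=0}^{d-1}\frac1{(T^i)'(z)} .
\]

\begin{theorem}[{Smania \cite[Theorems 5.2 and 1.4, and (1.8)]{Sm}}]\label{thm:smania}
Suppose all periodic orbits of $T$ are repelling.
\begin{enumerate}
\item Let $m\geq1$ and $0\leq x\leq y=T^m(x)$, with $y>0$ and $T^i(x)>y$ for $0<i<m$. Then the local inverse $\psi$ of $T^m$ sending $y$ to $x$ satisfies $\psi''(y)/\psi'(y)<0$.
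\item If $0<z<M$, $T^d(z)=0$, and $T^i(z)>z$ for $0<i<d$, then $S_d(z)>0$.
\end{enumerate}
\end{theorem}

\subsection{First return sums}

We call $(z,d)$ a \emph{first return} if $0<z\leq M$, $T^i(z)>z$ for $0<i<d$, and $T^d(z)<z$. The grouping argument below and the positivity of first return sums are due to Smania \cite[Part 2]{Sm}. We derive the forms that we need from Theorem \ref{thm:smania}.

Let $(z,d)$ be a first return. Write $z_i=T^i(z)$, $P_i=(T^i)'(z)$, and $\beta=1-1/\ell$. Since $T''/T'=\beta T'/T$, differentiation gives
\[
-S_d'(z)=\beta\sum_{1\leq j\leq i\leq d-1}\frac{P_j}{z_jP_i} .
\]
The points $z_1,\ldots,z_{d-1}$ are distinct, since otherwise the orbit would never fall below $z$. For $0<k<d$, let $k^-<k$ and $k^+>k$ be the indices nearest to $k$ at which the orbit is below $z_k$. Grouping the pairs $(j,i)$ by the position $k$ of the smallest of $z_j,\ldots,z_i$, we get
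\begin{equation}\label{eq:group}
-S_d'(z)=\sum_{k=1}^{d-1}N_k\,S_{k^+-k}(z_k),\qquad
N_k=\beta\sum_{k^-<j\leq k}\frac{P_j}{z_jP_k} .
\end{equation}
Here $N_k=-\psi''(z_k)/\psi'(z_k)$ for the inverse branch $\psi$ sending $z_k$ to $z_{k^-}$. So $N_k>0$ by Theorem \ref{thm:smania}(1). Each $(z_k,k^+-k)$ is a first return of length less than $d$.

\begin{lemma}\label{lem:positive}
Every first return $(z,d)$ satisfies $S_d(z)\geq0$.
\end{lemma}

\begin{proof}
We argue by induction on $d$, starting from $S_1=1$. Let $d\geq2$, and let $[z,b)$ be the maximal interval of points $y$ for which $(y,d)$ is a first return. By \eqref{eq:group} and the induction hypothesis, $S_d$ is non-increasing on this interval. It suffices to show that $S_d(b)\geq0$.

We have $T^i(b)\geq b$ for $0<i<d$ and $T^d(b)\leq b$. In particular, $b<M$. By maximality, one of these inequalities is an equality. Hence $b$ is periodic and is the minimum of its orbit, and its period $e$ divides $d$. Let $\Lambda=(T^e)'(b)$. Then
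\[
S_d(b)=S_e(b)\,\frac{1-\Lambda^{-d/e}}{1-\Lambda^{-1}},
\]
and the last factor is positive because $|\Lambda|>1$.

If $e<d$, then $(y,e)$ is a first return for all $y$ close to $b$ on one side. So $S_e(b)\geq0$ by induction and continuity.

Suppose that $e=d$. Since $T^d(y)<y$ just to the left of $b$, we have $\Lambda>1$. Consider the interval $U=\{y\in\R:T(y)<b\}$ around $a$. The orbit of $\partial U$ never enters $U$. Thus each component of $\bigcup_{k\geq0}T^{-k}(U)$ is mapped homeomorphically onto $U$ at its first entry time.

These components are dense in $[0,M]$, and none contains $b$. None has $b$ as its left endpoint either. Otherwise some iterate of $T$ would fix $b$ and send a right neighborhood of $b$ below $b$, contradicting $\Lambda>0$. So entire components lie arbitrarily close to $b$ on the right. Choosing a preimage of $a$ in one of them, we find $y>b$ close to $b$ and $m\geq1$ such that
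\[
T^m(y)=0,\qquad T^i(y)>b\quad\text{for }0\leq i<m.
\]

Let $y_n\searrow b$ be the successive preimages of $y$ under the local inverse of $T^d$ at $b$. For large $n$, the pair $(y_n,nd+m)$ satisfies the hypothesis of Theorem \ref{thm:smania}(2). The terms of $S_{nd+m}(y_n)$ are dominated by a fixed geometric series. Therefore
\[
0\leq\lim_{n\to\infty}S_{nd+m}(y_n)=\frac{S_d(b)}{1-\Lambda^{-1}} .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Let $h_0(s)=T(Ms)/M$, and let $h_n$ be its $n$-th renormalization in the coordinate $s$. Denote by $L_n$ the operator built from the presentation functions of $h_n$ in the same way as $\Lop_\ell$. Let $[0,\kappa_n]$ be the $n$-th renormalization interval of $h_0$. By the chain rule, the function $V_n=L_{n-1}\cdots L_0\mathbf 1$ is
\[
V_n(s)=\kappa_n^{-1}S_{p^n}(M\kappa_ns).
\]

Let $z\in(0,M\kappa_n)$ be the point with $T^{p^n}(z)=0$. Then $(z,p^n)$ is a first return, and all the terms in \eqref{eq:group} are non-negative by Lemma \ref{lem:positive}. Suppose $k\equiv1\pmod p$. Then $z_k$ lies in the highest of the $p$ intervals of the first renormalization cycle, while $z_{k-1}$ and $z_{k+1}$ do not. Hence $k^\pm=k\pm1$, and the $k$-th term equals $\beta/z_k\geq\beta/M$. There are $p^{n-1}$ such indices, so
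\begin{equation}\label{eq:growth}
\max_{[0,1]}|V_n'|\geq\beta\,p^{n-1}.
\end{equation}

On the other hand, the presentation functions of $h_n$ converge to those of $H_\ell$ on a complex neighborhood of $[0,1]$, by Theorem \ref{thm:SML}(1). Choose the domain $\Omega$ for $\Lop_\ell$ compactly inside this neighborhood, increasing $B$ if necessary. Then $L_n\to\Lop_\ell$ in operator norm on $A^2(\Omega)$.

The presentation functions of $h_n$ preserve $[0,1]$, and for large $n$ their long compositions contract a neighborhood of it. So $V_n\in A^2(\Omega)$ for all large $n$. The spectral radius of $\Lop_\ell$ is $\delta_\ell$, and hence
\[
\limsup_{n\to\infty}\|V_n\|^{1/n}\leq\delta_\ell .
\]
Together with \eqref{eq:growth} and Cauchy's estimate, this gives $\delta_\ell\geq p$. \qed

\section{Proof of the main theorems}\label{sec:proof}

Fix $r\in(1/2,1)$. For large finite $\ell$ we have $|\lambda_\ell|>r$, so the product in \eqref{eq:factor} has no zeros in $\{|z|\leq r\}$. By Theorem \ref{thm:SML}, \S\ref{ss:linear}, and Proposition \ref{prop:lower},
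\begin{equation}\label{eq:onezero}
\text{the only zero of $D_\ell$ in $\{|z|\leq r\}$ is the simple zero $1/\delta_\ell\in(0,1/p]$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:A}]
By Proposition \ref{prop:det}, $D_\ell\to D_\infty$ locally uniformly on the unit disk, and $D_\infty(0)=1$. Every accumulation point of $1/\delta_\ell$ is therefore a zero of $D_\infty$ in $(0,1/p]$. By Hurwitz's theorem and \eqref{eq:onezero}, $D_\infty$ has at most one zero in the unit disk, counted with multiplicity. This proves (1) and (2).

To prove (3), let $\ell=\infty$ and $0<|z|<1$. We write $\sigma^*V=V\circ\sigma/\sigma'$. The equation $V=z\Lop V$ reads
\[
V=z\sum_{j\leq p-2}\sigma_j^*V+z\,G^*V .
\]
By \eqref{eq:weights}, $z^k(G^k)^*V\to0$ for every bounded $V$. So for bounded $V$ on $[0,1]$, this equation is equivalent to
\begin{equation}\label{eq:eigen}
V=\sum_{j\leq p-2}\sum_{k\geq0}z^{k+1}\varphi_{j,k}^*V .
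\end{equation}

The right-hand side of \eqref{eq:eigen} depends only on $V|_K$. Thus a non-zero solution that is analytic away from $s_\infty$ restricts to a non-zero germ along $K$ fixed by $\Kop_\infty(z)$. This germ belongs to the Bergman space by Lemma \ref{lem:transfer}(4).

Conversely, \eqref{eq:eigen} extends any fixed vector of $\Kop_\infty(z)$ to a solution on $[0,1]$. This solution is continuous by \eqref{eq:weights}, and it is analytic away from $s_\infty$ by Lemma \ref{lem:koebe}(1).

The eigenspace of $\Lop_\infty$ for $1/z$ is therefore isomorphic to the kernel of $1-\Kop_\infty(z)$. This kernel is non-trivial exactly when $D_\infty(z)=0$, and its dimension is at most the order of the zero. Now (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
Let $N_\ell$ be the number of eigenvalues in the annulus. By Weyl's inequality and \eqref{eq:trace}, the moduli of the eigenvalues of $\Lop_\ell$ add up to at most $\ell^A$. Lidskii's theorem then gives
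\[
|\tr\Lop_\ell^n-\delta_\ell^n|\leq1+N_\ell+\ell^A\rho^{n-1}.
\]
Let $n$ be the least even integer with $\ell^A\rho^{n-1}\leq1$. Then $n\leq C_1\log\ell$, where $C_1$ depends on $\rho$. Choose $r\in(1/2,1)$ with $C_1\log(1/r)\leq1/2$, so that $r^{-n}\leq\sqrt\ell$.

By \eqref{eq:onezero} and Proposition \ref{prop:det}, the function $D_\ell(z)/(1-\delta_\ell z)$ is zero-free and uniformly bounded on $\{|z|\leq r\}$. Its logarithm vanishes at $0$ and has real part bounded above. The Borel--Carath\'eodory estimate for the Taylor coefficients of this logarithm gives
\[
|t_n^*-\delta_\ell^n|\leq Cn\,r^{-n}\leq Cn\sqrt\ell .
\]

Combining the two estimates with \eqref{eq:trace}, we get
\[
\frac1{\lambda_\ell^n(1-\lambda_\ell^n)}\leq2+N_\ell+Cn\sqrt\ell .
\]
Since $n$ is even, $\lambda_\ell^n=\tau_\ell^{-n/\ell}$. So the left-hand side is at least $\ell/(n\log\tau_\ell)$. As $\tau_\ell$ is bounded and $n\leq C_1\log\ell$, we conclude that $N_\ell\geq c\,\ell/\log\ell$.
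\end{proof}

\section{Some remarks and conjectures}\label{sec:remarks}

\subsection{Flat families}

Theorem \ref{main:A} identifies the limit of the Feigenbaum constants with the unstable eigenvalue at the flat fixed point. It does not prove that this number governs any given family of flat maps. That would also require convergence of renormalization for the family, together with a nonlinear analysis near $H_\infty$.

\begin{conj}
In the family $\exp(-1/x^2)+c$, after a suitable fixed rescaling of the variable, the ratios of successive gaps between period doubling parameters converge to $\delta_\infty$.
\end{conj}

\subsection{Dependence on the criticality}

We have not shown that $\delta_\ell$ is monotone in $\ell$, as the computations for period doubling suggest. Our use of Theorem \ref{thm:SML} also restricts us to even integers. Finally, Theorem \ref{main:B} shows that the stable spectral gap closes, but it does not give the rate. The product in \eqref{eq:factor} suggests the following.

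\begin{conj}
The distance from the stable spectrum of $D\Ren_{g_\ell}$ to the unit circle is comparable to $1/\ell$.
\end{conj}

\end{document}
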